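# The effective orders of connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective order of a connected graph is the squared ratio of the $\ell^1$ and $\ell^2$ norms of its Perron vector. Csikvári and Harangi showed that, among graphs with at least seven vertices, only $K_4$ with a pendant path has effective order below $\beta_\star=(5+3\sqrt3)/2$.

We determine all the remaining values. A number $\gamma\ge\beta_\star$ is the effective order of a connected graph if and only if it is a totally positive algebraic number. In that case it is attained exactly by a graph of every sufficiently large order, with maximum degree at most $8$.

## 1. Introduction

Let $G$ be a finite simple connected graph. The largest eigenvalue $\lambda_G$ of its adjacency matrix has a positive eigenvector $\underline{x}$, the Perron vector. Its entries are commonly used to rank the vertices, and the following quantity measures how many vertices matter in this ranking.

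**Definition 1.1** ([3]). The *effective order* of $G$ is
$$\Gamma_G=\frac{\|\underline{x}\|_1^2}{\|\underline{x}\|_2^2}.$$

Write $K_4+P_k$ for $K_4$ with a pendant path of $k$ further vertices. As $k\to\infty$, its effective order tends to
$$\beta_\star=\frac{5+3\sqrt3}{2}\approx5.098 .$$
The next theorem settled a conjecture of Rücker, Rücker and Gutman [12].

**Theorem 1.2** (Csikvári and Harangi [3]). *A connected graph $G$ on $n\ge7$ vertices has $\Gamma_G<\beta_\star$ if and only if $G\cong K_4+P_{n-4}$.*

This describes the bottom of the range of $\Gamma_G$. **Which numbers make up the rest of the range?** An algebraic number is *totally positive* if all its conjugates are positive real numbers. It is easy to see that $\Gamma_G$ has this property. We prove that there is no other restriction above $\beta_\star$, even when the order is prescribed and the degrees are bounded.

**Theorem 1.3.** *For a real number $\gamma>\beta_\star$ the following are equivalent.*

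1. *$\gamma$ is the effective order of a connected graph.*
2. *$\gamma$ is a totally positive algebraic number.*
3. *For every sufficiently large $n$ there is a connected graph $G$ on exactly $n$ vertices with $\Gamma_G=\gamma$, maximum degree at most $8$, and $\lambda_G<3.1$.*

The number $\beta_\star$ has a negative conjugate, so it is never attained. The two theorems therefore give a complete list.

**Corollary 1.4.** *The set of effective orders of connected graphs on at least seven vertices is*
$$\{\Gamma_{K_4+P_k}:k\ge3\}\ \cup\ \{\gamma>\beta_\star:\gamma\text{ is a totally positive algebraic number}\}.$$
*In particular, it contains every rational number above $\beta_\star$, and its set of limit points is $[\beta_\star,\infty)$.*

The proof of Theorem 1.3 uses neither Theorem 1.2 nor a computer. It gives no explicit bound on how large $n$ must be, and it does not apply to trees, for which the corresponding problem remains open.

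### 1.1. Background

*The invariant.* The number $\sqrt{\Gamma_G}$ was studied in [12] in connection with walk counts, and an equivalent coefficient of variation was studied by Clark [2].

*Limit points.* For the spectral radius, Hoffman [9] found the limit points below $\sqrt{2+\sqrt5}$, and Shearer [14] showed that every larger number is a limit point. Corollary 1.4 contains the analogous statement for $\Gamma_G$.

*Exact values.* Estes [8] proved that every totally real algebraic integer is a graph eigenvalue, and Salez [13] showed that trees suffice. Lind [10] characterized the spectral radii of primitive nonnegative integer matrices. For spectral radii of undirected graphs see [5, 6]. Graphs whose spectral radius generates a given totally real field are constructed in [16].

These results do not control the sums of the Perron vector. Moreover, $\Gamma_G\ge\lambda_G+1$ (see [3]), so we must realize arbitrary totally real fields while keeping the degrees bounded.

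### 1.2. Our approach

We choose the eigenvalue $\lambda$ and the eigenvector first, and the graph last. The number $\lambda$ lies just above the spectral radius of $K_4$ with an infinite pendant path, and $\mathbb Q(\lambda)$ contains $\gamma$. Starting from $K_4$, we assign weights in $\mathbb Q(\lambda)$ that satisfy the eigenvalue equation. The proof has three parts.

1. We show that every open branch can be closed off by a finite graph. By linear programming duality, an obstruction would be an antisymmetric function satisfying certain inequalities. A fixed point theorem makes this function homogeneous, and an explicit random construction then shows that it vanishes.
2. We arrange that the closing costs almost no weight. This gives graphs with effective order below $\gamma$.
3. We glue on many light pieces, adjusting the sum of the weights, the sum of their squares and the number of vertices exactly.

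Several ingredients have precedents. Lattice rounding in the space of conjugates is used by Lind [10]. Lemma 2.2 is a variant of Robinson's construction [11]. Building finite graphs from solutions of linear matching equations appears in the work of Bowen [1] and Elek [7]. The Gaussian variables in Lemma 4.5 are those of the Gaussian wave on the cubic tree; see [4].

We also use the following result.

**Theorem 1.5** (Wang and Wang [15]). *Let $p$ be a decreasing probability density on $[a,b]$ with mean $m\ge a+(b-a)/3$. Then there are three random variables, each with density $p$, whose sum is $3m$ almost surely.*

### 1.3. Notations

For a number field $F$ we write $\mathcal O_F$ for its ring of integers. A constant is *absolute* if it does not depend on $\lambda$. Other constants may depend on $\lambda$ and $\gamma$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

**Organization of the paper.** Section 2 chooses $\lambda$ and fixes the terminology. Section 3 constructs two auxiliary trees. Sections 4 and 5 carry out the first part of the proof, Section 6 the second, and Section 7 the third.

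## 2. Basic results

**Lemma 2.1.** *$\Gamma_G$ is a totally positive algebraic number.*

*Proof.* The eigenvalue $\lambda_G$ is simple, so we may take $\underline x$ with entries in $\mathbb Q(\lambda_G)$. Every embedding $\sigma$ of this field is real, since $\sigma\lambda_G$ is also an eigenvalue. As $\sum x_v\ne0$, we get $\sigma\Gamma_G=(\sigma\sum x_v)^2/\sum(\sigma x_v)^2>0$. ∎

**Lemma 2.2.** *Let $F\subset\mathbb R$ be a totally real number field and $I\subset(2.4,\infty)$ a nonempty open interval. There is an algebraic integer $\lambda\in I$ with $F\subseteq\mathbb Q(\lambda)$ whose other conjugates all lie in $[-2.4,2.4]$.*

*Proof.* Put $\rho=1.2$, and choose $\tau>1$ with $\rho(\tau+1/\tau)\in I$. Let $C_0=1$, and for $k\ge1$ let $C_k$ be the monic polynomial with $C_k(\rho(z+1/z))=\rho^k(z^k+z^{-k})$.

Fix a large $n$. For each embedding $\sigma$ of $F$ and real parameters $g_{\sigma,k}$ define
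$$h_\sigma(w)=h^*_\sigma(w)\exp\Big(\sum_{k=1}^n g_{\sigma,k}w^k\Big)=\sum_{k\ge0}a_{\sigma,k}w^k,\qquad P_\sigma=\sum_{k=0}^na_{\sigma,k}\rho^kC_{n-k},$$
where $h^*_{\rm id}(w)=1-\tau w$ and $h^*_\sigma=1$ otherwise.

The coefficient of $X^{n-k}$ in $P_\sigma$ is $\rho^kg_{\sigma,k}$ plus a function of the earlier parameters. Since $\mathcal O_F$ is a lattice in $\mathbb R^{[F:\mathbb Q]}$, we can choose the parameters successively, with $|g_{\sigma,k}|\le C_F\rho^{-k}$, so that $P_\sigma=\sigma P$ for a single monic $P\in\mathcal O_F[X]$. The exponents are then bounded on $|w|\le1.1$, uniformly in $n$. Hence $a_{\sigma,k}=O(1.1^{-k})$, and $|h_\sigma|$ is bounded below on the unit circle.

For $z=e^{i\theta}$ we have
$$\rho^{-n}P_\sigma(2\rho\cos\theta)=2\operatorname{Re}\big(z^nh_\sigma(1/z)\big)+O(1.1^{-n}).$$
The function $z^nh_\sigma(1/z)$ is real at $\theta=0$ and $\theta=\pi$. In between, its argument increases by $n\pi$ if $\sigma\ne\rm id$, and by $(n-1)\pi$ if $\sigma=\rm id$. Counting sign changes gives $n$, respectively $n-1$, roots of $P_\sigma$ in $[-2.4,2.4]$.

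For fixed real $z>1$ we have $(\rho z)^{-n}P(\rho(z+1/z))=h_{\rm id}(1/z)+o(1)$, and $h_{\rm id}(1/z)$ changes sign at $z=\tau$. So the last root $\lambda$ of $P$ lies in $I$.

The conjugates of $\lambda$ are among the roots of $\prod_\sigma\sigma P\in\mathbb Z[X]$. Finally, $\lambda$ is not a root of $\sigma P$ for $\sigma\ne\rm id$. Thus every automorphism of $\overline{\mathbb Q}$ fixing $\lambda$ fixes $F$. ∎

### 2.1. Pairs, stars and trees

From now on $\lambda\in(3.098,3.1)$ is an algebraic integer whose other conjugates lie in $[-2.4,2.4]$. Let $K=\mathbb Q(\lambda)$, $\mathcal O=\mathcal O_K$ and $d=[K:\mathbb Q]\ge2$.

We embed $K$ densely in the algebra $V=\mathbb R^d$ by its real embeddings, with the identity embedding first. For $x\in V$ we call $x_1$ the *size* of $x$ and $x'=(x_2,\dots,x_d)$ its *transverse part*, measured in the maximum norm. Inequalities between elements of $K$ refer to their sizes. Note that $0<\lambda_i^2<6$ for $i\ge2$.

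Define $t>1$ by $t+1/t=\lambda$. Then $2.73<t<2.74$ and $1/t<0.367$.

**Definition 2.3.** A *pair* is a point $(x,y)\in V^2$ with $x_1>0$ whose *ratio* $y_1/x_1$ lies in $(1/t,t)$. The open set of pairs is denoted by $\mathcal A$. A *star* of degree $k$ is a tuple $(x;y^{(1)},\dots,y^{(k)})$ such that each $(x,y^{(j)})$ is a pair and
$$y^{(1)}+\dots+y^{(k)}=\lambda x .$$
We speak of *$K$-pairs* and *$K$-stars* if all entries lie in $K$.

Every star has degree between $2$ and $8$, because $t<\lambda<9/t$.

A *tree with root pair $(x,y)$* is a rooted tree with weights in $V$. Its root has weight $y$ and is regarded as having a parent of weight $x$. Every non-leaf vertex must form a star with its parent and its children.

The pair of a vertex consists of its parent's weight and its own weight. If this pair has ratio $r$, then the ratios of the children add up to $\lambda-1/r$.

## 3. Descending and ascending trees

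In a *single step* a vertex receives one child. In a *double step* it receives two children of equal weight. Repeated single steps increase the ratio towards $t$.

A single and a double step, in either order, act on $(x_i,y_i)$ by a matrix with determinant $1/2$ and trace $(\lambda_i^2-3)/2$. For $i\ge2$ the trace has absolute value less than $3/2$, so both eigenvalues lie in the open unit disk. Hence **alternating the two steps makes the transverse parts decay exponentially**.

**Lemma 3.1.** *Every pair $(x,y)$ is the root pair of an infinite leafless tree with the following properties.*

- (a) *The sum of all sizes is at most $C_0y_1$, where $C_0$ is absolute.*
- (b) *The sum of the square roots of the sizes at depth $h$ tends to $0$ as $h\to\infty$.*
- (c) *For large $h$ the ratios at depth $h$ lie in $[0.372,0.83]$, and the transverse parts at depth $h$ tend to $0$ uniformly.*

*Proof.* Let $p\in(0.158,0.16)$ solve $(1+p)(1+2p)=\lambda^2p$, and put
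$$r_{\rm d}=(1+p)/\lambda\in(0.373,0.375),\qquad r_{\rm s}=(1+2p)/\lambda\in(0.42,0.43).$$
A single step takes ratio $r_{\rm d}$ to $r_{\rm s}$, and a double step takes $r_{\rm s}$ back to $r_{\rm d}$. Below a vertex of ratio $r_{\rm d}$ we alternate these steps forever and call the result a *side tree*. Every two levels, a side tree doubles its number of vertices and multiplies the sizes by $r_{\rm s}r_{\rm d}=p$. Note that $2\sqrt p<0.8$.

Starting at the root, make single steps until the ratio $r$ is at least $0.45$. Then $\lambda-1/r>0.875$, so
$$\lambda-1/r=jr_{\rm d}+\tilde r\quad\text{with } 1\le j\le6\text{ and }\tilde r\in[0.45,0.83].$$
Give the vertex $j$ side trees and one *spine child* of ratio $\tilde r$. Share the required transverse part equally among the $j$ side children, so that the spine child has transverse part $0$. Repeat this at the spine child.

Along the initial path and the spine, the sizes decrease by a factor of at most $0.88$ per step. This gives (a) and (b). Only finitely many side trees have nonzero transverse parts, which gives (c). ∎

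**Lemma 3.2.** *Given any pair, make single steps until the ratio exceeds $1$, and then alternate double and single steps. During the alternation all new ratios lie in $(1,2.5)$. Each two levels double the number of vertices and multiply the sizes by more than $2.2$, and the transverse parts decay exponentially. The number of initial steps is bounded if the initial ratio is at least $0.372$.*

*Proof.* A double step from a ratio in $(1,t)$ gives a ratio in $(1.04,1.37)$. The next single step gives one in $(2.13,2.38)$. The other assertions were noted above. ∎

Let $\Omega$ be the open set of pairs with ratio in $(1,2.5)$, with $1<y_1<3$, and with $|x'|,|y'|<1$. Its closure is a compact subset of $\mathcal A$.

**Corollary 3.3.** *Every pair is the root pair of a finite tree whose leaf pairs lie in $\Omega$.*

*Proof.* Descend by Lemma 3.1 until all sizes and transverse parts are very small. Then ascend from each leaf by Lemma 3.2 until the size lies in $(1,3)$. The transverse parts grow by at most a constant factor during the ascent. ∎

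**Remark 3.4** (Rounding). In a tree, all but one of the children of a vertex can be perturbed freely, and the last child is then determined. So a finite tree can be perturbed along with its root pair.

Since $\lambda\mathcal O\subseteq\mathcal O$, this can also be done within the lattice $N^{-1}\mathcal O$, provided that $N$ is large and the new root pair lies in this lattice. By compactness, finitely many trees and one lower bound on $N$ serve all root pairs in a compact set.

## 4. Closed families of stars

Let $\mathcal P$ be the abelian group generated by symbols $[x,y]$, one for each $K$-pair, subject to $[x,y]=-[y,x]$. The *boundary* of a $K$-star $s=(x;y^{(1)},\dots,y^{(k)})$ is $\partial s=\sum_j[x,y^{(j)}]$. A finite multiset of $K$-stars is a *closed family* if its boundaries add up to $0$.

Think of a star as a vertex with labelled half-edges. In a closed family, the half-edges labelled $(x,y)$ can be paired with those labelled $(y,x)$. The result is a weighted multigraph satisfying the eigenvalue equation at every vertex.

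**Proposition 4.1.** *Every $K$-star belongs to a closed family.*

### 4.1. The dual cone

For a function $f$ on $\mathcal A$ and a star $s$, put $\partial f(s)=\sum_jf(x,y^{(j)})$. Let $\mathcal D$ be the cone of functions $f\in L^\infty_{\rm loc}(\mathcal A)$ such that $f(x,y)=-f(y,x)$ and $\partial f\ge0$ for almost every star of each degree. We use the weak topology given by compactly supported integrable functions. The cone $\mathcal D$ is closed in this topology.

For $f\in\mathcal D$, let $\bar f(e)$ be the essential upper limit of $f$ at the pair $e$. The inequality for a star $(y;x,z^{(1)},z^{(2)},\dots)$ reads $f(x,y)\le\sum_j f(y,z^{(j)})$. By Fubini's theorem and induction, every finite tree with root pair $e$ gives
$$\bar f(e)\le\sum_{\text{leaf pairs }\tilde e}\bar f(\tilde e).\tag{4.1}$$

Put $\|f\|=\max(0,\operatorname{ess\,sup}_\Omega f)$. Corollary 3.3, Remark 3.4 and antisymmetry show that for every compact $Q\subset\mathcal A$,
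$$|f|\le C_Q\|f\|\quad\text{almost everywhere on }Q.\tag{4.2}$$
In particular, $\{f\in\mathcal D:\|f\|\le1\}$ is weakly compact and metrizable.

**Lemma 4.2.** *A sequence in $\mathcal D$ with $\|f_m\|=1$ cannot converge weakly to $0$.*

*Proof.* For $e=(x,y)\in\overline\Omega$ put $z=(\lambda y-x)/2$ and $w=(\lambda z-y)/2$. Let $p,q$ be independent and uniform in a small fixed ball around $0\in V$. There is a tree of depth two with root pair $e$ and leaf pairs
$$(z+p,\,w+q),\quad(z+p,\,w+\lambda p-q),\quad(z-p,\,w+q),\quad(z-p,\,w-\lambda p-q).\tag{4.3}$$
Each of these four random pairs has a density. Let $\rho_e$ be the sum of the four densities. Averaging gives $f(e)\le\int f\rho_e$ for almost every $e\in\Omega$.

The functions $\rho_e$ are supported in a fixed compact set and form a compact subset of $L^1$. If $f_m\to0$ weakly, then $\int f_m\rho_e\to0$ uniformly in $e$, contradicting $\|f_m\|=1$. ∎

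**Lemma 4.3.** *Let $f\in\mathcal D$. If $\partial f=0$ for almost every star of degree $3$ with all ratios in $(0.8,1.25)$, then $f=0$.*

*Proof.* Let $W$ be the convex set of pairs with ratio in $(0.8,1.25)$. Differentiate
$$f(x,y)+f(x,z)+f(x,\lambda x-y-z)=0$$
once in $y$ and once in $z$, in the sense of distributions. Every pair in $W$ occurs as the third pair of such a star, so $f$ is affine in its second variable on $W$.

By antisymmetry it is also affine in the first variable. Hence $f(x,y)=\omega(x,y)+\phi(y)-\phi(x)$ on $W$, with $\omega$ bilinear and alternating and $\phi$ linear. The hypothesis becomes
$$\sum_{i<j}\omega_{ij}(\lambda_j-\lambda_i)x_ix_j+\phi\big((\lambda-3)x\big)=0 .$$
The numbers $\lambda_i$ are distinct and different from $3$, so $\omega=0$ and $\phi=0$.

Two double steps lead from $\Omega$ into $W$. Thus $\|f\|=0$ by (4.1), and $f=0$ by (4.2). ∎

Let $\Delta$ be the map on pairs that doubles both sizes and fixes the transverse parts.

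**Lemma 4.4.** *If $\mathcal D\ne\{0\}$, then some nonzero $f\in\mathcal D$ satisfies $f\circ\Delta=2^af$ with $-1<a<1/2$.*

*Proof.* Choose smooth, compactly supported functions $\varphi_j\ge0$ on the space of stars of degree $3$, whose positivity sets cover that space. By (4.2) we may scale them so that $\int\varphi_j\,\partial f\le2^{-j}\|f\|$ for all $f\in\mathcal D$.

The functional $L(f)=\sum_j\int\varphi_j\,\partial f$ is weakly continuous on sets where $\|f\|$ is bounded. By Lemma 4.3 it is positive on $\mathcal D\setminus\{0\}$. Compactness and Lemma 4.2 then give $L(f)\ge c\|f\|$ for some $c>0$.

Hence $\{f\in\mathcal D:L(f)=1\}$ is compact and convex. The map $f\mapsto(f\circ\Delta)/L(f\circ\Delta)$ is a continuous self-map of this set. By the Schauder–Tychonoff theorem it has a fixed point $f$, which satisfies $f\circ\Delta=2^af$ for some real $a$.

Homogeneity gives $|f|\le Cy_1^a$ on pairs with ratio in a compact subinterval of $(1/t,t)$ and bounded transverse parts. If $a\ge1/2$, apply (4.1) to deep truncations of the tree in Lemma 3.1. If $a\le-1$, apply it to the tree in Lemma 3.2. In both cases the right side is bounded above by a quantity tending to $0$. So $f\le0$, and antisymmetry gives $f=0$, a contradiction. ∎

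**Lemma 4.5.** $\mathcal D=\{0\}$.

*Proof.* Suppose not, and take $f$ and $a$ from Lemma 4.4.

First we bound the growth of $f$. In the tree of Lemma 3.2, transverse parts of norm $R\ge2$ become bounded after $O(\log R)$ levels. By (4.1) and antisymmetry, $f$ therefore grows at most polynomially in the transverse parts, uniformly for ratios in $[0.4,2.5]$ and sizes in a compact range. This justifies the integrals below.

Put $b=1+a/2\in(1/2,5/4)$. For $c>1$, let $p$ be the probability density proportional to $r^{-b}$ on $[1/c,c]$. For $c=1.25$ its mean is less than the midpoint $1.025<\lambda/3$. For $c=2$ its mean is at least the value for $b=5/4$, namely $(1+\sqrt2+1/\sqrt2)/3>\lambda/3$. So we can fix $c\in(1.25,2)$ for which the mean is exactly $\lambda/3$.

On the pairs with ratio in $(1/c,c)$ consider the measure
$$\mu=(x_1y_1)^{-b}\,dx_1\,dy_1\otimes\bigotimes_{i\ge2}\mathcal N_i(dx_i,dy_i),$$
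where $\mathcal N_i$ is the standard bivariate normal law with correlation $\lambda_i/3$. It is symmetric under exchanging $x$ and $y$.

Since $a+2-2b=0$, the measure $f\mu$ is $\Delta$-invariant. Its integrals over the two fundamental domains $\{1\le x_1<2\}$ and $\{1\le y_1<2\}$ are therefore equal. They are also negatives of each other, so
$$\int_{1\le x_1<2}f\,d\mu=0.\tag{4.4}$$

Next we extend $\mu$ to random stars. Let $\nu$ be a probability measure on the plane $\{r^{(1)}+r^{(2)}+r^{(3)}=\lambda\}$ with a smooth density that is invariant under permutations. We take this density compactly supported in $(1/c,c)^3$ and positive on the part of the plane in $[0.8,1.25]^3$. Its marginal density $p_\nu$ has mean $\lambda/3$.

For small $\eta>0$ we can write $p=\eta p_\nu+(1-\eta)\tilde p$, where $\tilde p$ is a decreasing density on $[1/c,c]$ with mean $\lambda/3$. Since $c+2/c\le3<\lambda$, Theorem 1.5 gives a probability measure $\tilde\nu$ on the same plane with all marginals $\tilde p$.

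Choose $x$ from the normalized marginal of $\mu$ on $\{1\le x_1<2\}$. Choose the three ratios from $\eta\nu+(1-\eta)\tilde\nu$. Independently for each $i\ge2$, put
$$y_i^{(j)}=\lambda_ix_i/3+\xi_i^{(j)},$$
where $(\xi_i^{(1)},\xi_i^{(2)},\xi_i^{(3)})$ is an exchangeable centered Gaussian vector with sum $0$ and variances $1-\lambda_i^2/9$.

This gives a random star, each of whose pairs has the law of $\mu$ restricted to $\{1\le x_1<2\}$, normalized. By (4.4),
$$\eta\,\mathbb E_\nu\,\partial f+(1-\eta)\,\mathbb E_{\tilde\nu}\,\partial f=0 .$$

Both expectations are nonnegative. For $\nu$ this holds because the law of the star is absolutely continuous. For $\tilde\nu$, convolve it with a narrow smooth kernel with values of sum $0$ and pass to the limit. The expectation depends only on the marginals, and these converge in $L^1$.

Hence $\mathbb E_\nu\,\partial f=0$. Together with homogeneity this gives the hypothesis of Lemma 4.3, so $f=0$, a contradiction. ∎

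### 4.2. Proof of Proposition 4.1

Suppose that the $K$-star $s_0$ belongs to no closed family. Let $N$ run through the multiples of a common denominator of its entries. Let $\mathcal S_N$ be the finite set of stars with entries in $N^{-1}\mathcal O$ and all coordinates at most $N$ in absolute value.

In $\mathcal P\otimes\mathbb Q$, the element $-\partial s_0$ is not a nonnegative combination of boundaries of stars in $\mathcal S_N$. Otherwise clearing denominators and doubling would give a closed family containing $s_0$. By Farkas' lemma there is an antisymmetric function $f_N$ on the lattice pairs with
$$\partial f_N\ge0\text{ on }\mathcal S_N,\qquad\partial f_N(s_0)>0.$$

By Corollary 3.3 and Remark 3.4, the bound (4.2) holds for $f_N$ on each compact set once $N$ is large, with maxima over lattice pairs. Applying it to the pairs of $s_0$ shows that $\max_\Omega f_N>0$. Normalize this maximum to $1$.

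Extend $f_N$ to be constant on the cells of the lattice, and pass to a weakly convergent subsequence with limit $f$. Sum the inequalities $\partial f_N\ge0$ against a smooth, compactly supported, nonnegative function on stars. In the limit this shows that $f\in\mathcal D$.

Finally, take $e_N\in\Omega$ with $f_N(e_N)=1$, and assume that $e_N\to e$. Use a rounded version of the tree (4.3), averaging over the lattice points $p,q$ in the ball. The four maps in (4.3) have linear parts that preserve the lattice and are invertible over it. The averages therefore converge to the corresponding integrals, and $1\le\int f\rho_e$. Thus $f\ne0$, contradicting Lemma 4.5. ∎

## 5. Blocks and caps

Proposition 4.1 allows large multiplicities. We also need to close a single half-edge, and to control the number of vertices.

**Lemma 5.1.** *The quotient $\mathcal Q$ of $\mathcal P\oplus\mathbb Z\iota$ by the relations $\partial s=\iota$, for all $K$-stars $s$, is trivial.*

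*Proof.* Fix a positive $x\in K$, and put $g(r)=[x,rx]\in\mathcal Q$ for $r\in K\cap(1/t,t)$. Suppose that $r,\tilde r>1/t$ and $r+\tilde r<t$. Then $\lambda-r-\tilde r\in(1/t,t)$, and comparing a star of degree $3$ with one of degree $2$ gives
$$g(r+\tilde r)=g(r)+g(\tilde r).\tag{5.1}$$

It follows that for $|h|\le0.1$ the difference $A(h)=g(r+h)-g(r)$ does not depend on $r\in[0.5,1.2]$. It is additive for small $h$, so it extends to an additive map $A:K\to\mathcal Q$. The function $g-A$ is constant on $[0.5,1.2]$, and the constant is $0$ because $g(1)=2g(1/2)$. By (5.1), $g=A$ on its whole domain.

Thus for each $x>0$ there is an additive map $B(x,\cdot):K\to\mathcal Q$ with $B(x,y)=[x,y]$ on pairs.

Fix $x_0>0$ and let $U=K\cap(2x_0/3,3x_0/2)$. For $x,y\in U$ we have $B(x,y)=-B(y,x)$, which is additive in $x$. Since $U$ generates $K$, the function $B(\cdot,y)$ agrees on $U$ with an additive map, for every $y\in K$. Additive maps that agree on an interval are equal. So $B$ extends to a bi-additive antisymmetric map on $K\times K$.

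The star relations now say that $B(x,\lambda x)=\iota$ for all $x>0$. Taking $x=1,2,3$ gives $\iota=4\iota=9\iota$, so $\iota=0$. Polarization gives $B(x,\lambda y)=B(\lambda x,y)$, and bi-additivity gives the same identity with a rational number in place of $\lambda$.

As $K=\mathbb Q[\lambda]$, we obtain $B(x,y)=B(1,xy)$. So $B$ is also symmetric, whence $2B=0$ and $B(x,y)=2B(x/2,y)=0$. ∎

**Definition 5.2.** A *block* is a finite connected simple graph with weights in $K$ in which every vertex forms a star with its neighbors. A *cap* for a $K$-pair $(x,y)$ is defined in the same way, except that one vertex, of weight $y$, has an additional external neighbor of weight $x$. The *type* of an edge is the unordered pair of weights of its ends.

Let $ab$ be an edge of a connected weighted multigraph $G$. Let $\tilde a\tilde b$ be an edge of a block that is not a bridge, where $\tilde a,\tilde b$ have the same weights as $a,b$, respectively. *Gluing* the block to $G$ means replacing these two edges by $a\tilde b$ and $\tilde ab$.

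The result is connected and has no new loops or parallel edges. All degrees, eigenvalue equations and edge types are preserved.

**Lemma 5.3.**

- (a) *Every $K$-star occurs in a bridgeless block.*
- (b) *Every $K$-pair has a cap.*
- (c) *The orders of the blocks have greatest common divisor $1$.*
- (d) *Given a $K$-pair and a block $H$, there is a finite sequence of blocks ending in $H$ that can be glued successively to any connected weighted graph with an edge of the given type.*

*Proof.* (a) Proposition 4.1 gives a connected multigraph containing the star. Suppose it has $m$ edges. Orient them, give them the voltages $1,\dots,m$ in $\mathbb Z_{2m+1}$, and take a component of the resulting cover. This is a block.

If an edge is a bridge, then both of its sides contain cycles, since all degrees are at least $2$. Take the double cover that is twisted on one cycle edge on each side. In this cover, neither lift of the bridge is a bridge. Lifts of non-bridges are never bridges, so a common connected cover of these double covers is bridgeless.

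(b) By Lemma 5.1, some integer combination of stars has boundary $[y,x]$. Adding closed families makes all its coefficients nonnegative. Pair all half-edges except one labelled $(y,x)$, and keep the component of that half-edge. Remove each loop or parallel edge by gluing a block from (a) there.

(c) By Lemma 5.1, some integer combination of stars has boundary $0$ and coefficient sum $1$. Hence there are two closed families whose sizes differ by $1$. Gluing blocks as in (b) turns their components into blocks. So both sizes are divisible by the greatest common divisor.

(d) Consider the equivalence relation on edge types generated by occurring in a common $K$-star. At a fixed center $x$, two ratios $r,\tilde r$ occur together whenever $r+\tilde r<t$ or $r+\tilde r=\lambda$. It follows that all types containing $x$ are equivalent. Any two positive elements of $K$ are joined by a chain of $K$-pairs, so all types are equivalent.

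Use (a) along a chain of stars from the given type to the type of an edge on a cycle of $H$. ∎

## 6. Graphs with small effective order

For a graph with weights $w(v)\in K$, define its *cost* as
$$\Big(\sum_vw(v),\ \sum_vw(v)^2,\ \text{number of vertices}\Big)\in K\times K\times\mathbb Z\subset\mathbb R^{2d+1}.$$
Gluing adds costs. By Dirichlet's unit theorem there is a unit $u\in\mathcal O$ with $0<u_1<1$ and $|u_i|>1$ for all $i\ge2$.

**Proposition 6.1.** *Let $\gamma>\gamma'>\beta_\star$, with $\gamma$ totally positive. We can choose $\lambda$ as in Section 2.1 with $\gamma\in K$, an integer $M$, and connected simple graphs $G_\ell$ for all large $\ell$, with the following properties.*

- (a) *$G_\ell$ has maximum degree at most $8$ and positive weights in $M^{-1}\mathcal O$ satisfying the eigenvalue equation for $\lambda$. It has an edge of type $\{1,1\}$.*
- (b) *With $R=u_1^{-\ell}$, its cost $(S,T,m)$ satisfies*
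$$T_1\asymp R^2,\qquad S_1^2\le\gamma'T_1,\qquad m=o(R),\qquad S_i,T_i=o(R)\quad(i\ge2).$$

*Proof.* **The head.** Give one vertex of $K_4$ the weight $p_0=1$ and the other three the weight $1/(\lambda-2)$. Attach to the first vertex a path with weights
$$p_1=\lambda-\frac3{\lambda-2},\qquad p_{j+1}=\lambda p_j-p_{j-1}.$$
For $\lambda_\star=(1+3\sqrt3)/2\approx3.09808$ we get $p_j=t^{-j}$. This is the Perron vector of $K_4+P_\infty$, whose squared norm ratio is $\beta_\star$.

For $\lambda>\lambda_\star$ we have $p_1>1/t$, so the ratios $p_j/p_{j-1}$ increase towards $t$. Stop the path at the first index $J$ for which the ratio is at least $0.37$. If $\lambda$ is close to $\lambda_\star$, all ratios up to $J$ are below $0.4$.

As $\lambda$ decreases to $\lambda_\star$, we have $J\to\infty$ and $p_J\to0$. The sum $S_{\rm head}$ of the weights and the sum $T_{\rm head}$ of their squares tend to those of $K_4+P_\infty$. Since $C_0$ is absolute, Lemma 2.2 lets us fix $\lambda\in(\lambda_\star,3.1)$ with $\gamma\in K$ and
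$$(S_{\rm head}+5C_0p_J)^2<\gamma'T_{\rm head}.\tag{6.1}$$

**A finite set of pairs.** Let $Q$ be the compact set of pairs with ratio in $[0.37,0.9]$, with $u_1\le y_1\le1$, and with $|x'|,|y'|\le1$. For a pair in $Q$, truncate the tree of Lemma 3.1 so deeply that:

- the leaf ratios lie in $[0.372,0.83]$;
- the leaf pairs have transverse parts of norm less than $1$;
- the leaves have total size less than $u_1y_1/2$.

Put $\mathcal E=NQ\cap\mathcal O^2$, a finite set. By Remark 3.4, for large $N$ every $e=(x,y)\in\mathcal E$ has a finite tree $\mathcal T_e$ with weights in $\mathcal O$ such that its total size is at most $2C_0y_1$ and its leaves have total size at most $y_1/2$. Moreover, every leaf pair has the form $u^k\tilde e$ with $\tilde e\in\mathcal E$ and $k\ge1$. Indeed, multiplying a leaf pair by a suitable power of $u^{-1}$ restores its size and shrinks its transverse parts. Let $\kappa$ be the largest exponent $k$ that occurs.

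Multiply the head by a large power of $u^{-1}$, and then by a large integer that clears all denominators. This does not affect (6.1). Take $N$ to be the new size $p_J$ of the last vertex. Then the last pair of the head belongs to $\mathcal E$.

**The tail.** Fix a cap for each element of $\mathcal E$. Start from the last pair of the head. At a leaf pair $u^ke$ with $k<\ell$, attach $u^k\mathcal T_e$. At a leaf pair $u^ke$ with $k\ge\ell$, attach $u^k$ times the cap of $e$. We call the attached graph a *piece of level $k$*.

The process ends with all levels below $\ell+\kappa$. It yields a finite connected simple graph satisfying the eigenvalue equation everywhere.

The roots of the pieces of generation $g$ have total size at most $2^{-g}p_J$, and a piece of level $k$ has generation at least $k/\kappa$. So the trees have total size at most $4C_0p_J$, and the caps have total size $o(1)$ as $\ell\to\infty$.

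A piece of level $k$ has boundedly many vertices. Their sizes are $\asymp u_1^k$ and their $i$th coordinates are $O(|u_i|^k)$. Hence there are $O(2^{-k/\kappa}u_1^{-k})$ pieces of level $k$, and $o(u_1^{-\ell})$ vertices in total.

Now multiply all weights by $u^{-\ell}$. The transverse parts become bounded, and (b) follows from (6.1). Only finitely many caps were used, so the denominators are bounded.

The edge entering any cap now has its type in a fixed finite set. By Lemma 5.3(d), gluing blocks from a fixed finite list creates an edge of type $\{1,1\}$. This changes the cost by $O(1)$. Since (6.1) is strict, (b) is preserved for large $\ell$. ∎

## 7. Proof of the main theorem

*Proof of Theorem 1.3.* Clearly (3) implies (1), and (1) implies (2) by Lemma 2.1. Assume (2), and take $\lambda$ and $G_\ell$ from Proposition 6.1.

**The available costs.** Fix a block with cost $(\hat S,\hat T,\hat m)$. Then $\hat S_i\ne0$ and $\hat T_i>0$ for every $i$. Multiplying its weights by a positive $c\in K$ gives a block with cost
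$$v(c)=(c\hat S,\ c^2\hat T,\ \hat m).$$
The second differences of $v$ generate $0\times K\times0$, and the first differences then give $K\times K\times0$. By Lemma 5.3(c), the costs of all blocks generate the whole group $K\times K\times\mathbb Z$.

For $\theta>0$, let $v_\theta$ be the average of $v(c)$ over $c\in(\theta,2\theta)\times(-1,1)^{d-1}\subset V$. Its first component is $(\tfrac32\theta\hat S_1,0,\dots,0)$, and its second component has positive coordinates.

The functions $1,c_i,c_i^2$ are linearly independent. So $v_\theta$ lies in the interior of the convex cone spanned by the vectors $v(c)$ with $c_1>0$. Since $K$ is dense in $V$, finitely many blocks suffice to span a cone whose interior contains $v_\theta$ for all $\theta$ in a given compact interval.

**The target.** Given a large $n$, choose $\ell$ maximal with $u_1^{-\ell}\le n$. Let $(S,T,m)$ be the cost of $G_\ell$. By Proposition 6.1(b),
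$$E:=\sqrt{\gamma T_1}-S_1\asymp n .$$
Choose $\theta$ so that $(s,\tau,n):=(n/\hat m)\,v_\theta$ has $s_1=E$. Then $\theta$ lies in a compact interval $\Theta\subset(0,\infty)$ independent of $n$. Also $s_i=0$ for $i\ge2$, and $\tau_i\asymp n$ for all $i$.

Here we use total positivity: the numbers
$$z_i=\sqrt{\gamma_i(T_i+\tau_i)}$$
are real. They satisfy $z_1=S_1+E+O(1)$ and $z_i=O(\sqrt n)$ for $i\ge2$.

Let $\varepsilon>0$. The lattice $\mathcal O$ is invariant under multiplication by $u$, so it has a fundamental domain of width at most $\varepsilon$ in the first coordinate. We can therefore choose $\tilde S\in\mathcal O$ with $|\tilde S_1-z_1|\le\varepsilon$ and $|\tilde S_i-z_i|=O_\varepsilon(1)$ for $i\ge2$. Put $\tilde T=\tilde S^2/\gamma$. Then
$$D:=(\tilde S-S,\ \tilde T-T,\ n-m)=\frac n{\hat m}\,v_\theta+O(\varepsilon n)+o(n).\tag{7.1}$$
Moreover, $D$ belongs to a finitely generated subgroup $\mathcal L\subset K\times K\times\mathbb Z$ that does not depend on $n$ or $\varepsilon$.

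**Reaching the target.** Choose a finite list of blocks with the following properties.

- Their costs generate a group containing $\mathcal L$.
- The interior of the cone spanned by their costs contains $v_\theta$ for all $\theta\in\Theta$.
- They can all be glued successively to a graph with an edge of type $\{1,1\}$.

The last property is obtained by enlarging the list using Lemma 5.3(d). Now fix $\varepsilon$ small enough. By (7.1), for large $n$ the vector $D$ lies in the cone, at distance at least a constant times $n$ from its boundary.

It follows that $D$ is a combination of the listed costs with positive integer coefficients. To see this, subtract $L$ times the sum of the listed costs, where $L$ is a large constant. Write the result as a nonnegative real combination and round the coefficients down. The remainder is a bounded element of the discrete group generated by the costs. So it is an integer combination of them with bounded coefficients, and we take $L$ larger than that bound.

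Glue the blocks to $G_\ell$ with these multiplicities. This is possible because gluing preserves edge types. The result is a connected simple graph $G$ with maximum degree at most $8$ and cost $(\tilde S,\tilde T,n)$.

Its weights are positive and satisfy the eigenvalue equation, so they form its Perron vector. Hence $G$ has $n$ vertices, $\lambda_G=\lambda<3.1$, and
$$\Gamma_G=\tilde S^2/\tilde T=\gamma .$$
∎
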